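\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\LP{\mathcal P(\mathbb Z^2)}
\def\G{\mathcal G(\mathbb Z^2)}

\title{A short proof of the classification of exponential valuations
on lattice polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"or\"oczky, Domokos, Freyer, Haberl and Li parametrized the power series valued
valuations on lattice polygons that are equivariant under the affine unimodular
group. We give a short, self-contained proof of their theorem. The functional
equations are read off from a square and a trapezoid, and each valuation is
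written down as a sum over lattice points plus a sum over edges. The same formula
identifies the dilative valuations, and corrects the description of the
$0$-dilative ones.
\end{abstract}

\section{Introduction}

Let $\LP$ be the family of convex hulls of non-empty finite subsets of $\Z^2$. Its
members are points, \emph{segments} and \emph{polygons}, according to their
dimension. A map $Z$ from $\LP$ to an abelian group is a \emph{valuation} if
\[
Z(P\cup Q)+Z(P\cap Q)=Z(P)+Z(Q)
\]
whenever $P\cup Q$ is convex (then $P\cup Q$ and $P\cap Q$ also lie in $\LP$). It
is \emph{simple} if it vanishes on points and segments. Square brackets denote
convex hulls, $o$ is the origin, $e_1,e_2$ is the standard basis, and
$T=[o,e_1,e_2]$.

We identify a lattice vector $(\alpha,\beta)$ with the linear form
$\alpha x+\beta y$, so that $e_1=x$ and $e_2=y$. An element $\Xi$ of the affine
unimodular group $\G=\Z^2\rtimes{\rm GL}(2,\Z)$ sends $o,e_1,e_2$ to $p,p+u,p+v$,
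where $p\in\Z^2$ and $u,v$ is a basis of $\Z^2$. We write $\Xi=(p;u,v)$, and let
$\Xi$ act on $f\in\Q[[x,y]]$ by
\begin{equation}\label{action}
\Xi\cdot f=e^p f(u,v).
\end{equation}
A valuation $Z\colon\LP\to\Q[[x,y]]$ is \emph{equivariant} if
$Z(\Xi P)=\Xi\cdot Z(P)$ for all $\Xi\in\G$ and $P\in\LP$. Two examples are the
integral of $e^z$ over $P$, and
\[
L(P)=\sum_{z\in P\cap\Z^2}e^z .
\]

The classification of valuations on lattice polytopes goes back to Betke, Kneser
\cite{BK}, who treated the invariant ones. On convex bodies, Li, Ma \cite{LM}
characterized the Laplace transform by continuity and a transformation law similar
to \eqref{action}. On lattice polygons, B\"or\"oczky, Domokos, Freyer, Haberl,
Harcos, Li \cite{BDFHHL} classified the equivariant valuations with values in
measurable functions. For power series, Freyer, Ludwig, Rubey \cite{FLR} obtained
a decomposition into finite-dimensional spaces, and B\"or\"oczky, Domokos, Freyer,
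Haberl, Li \cite{BDFHL} found the parametrization that is our subject.

Let $\mathcal V$ be the space of all $\varrho\in\Q[[x,y]]$ such that
\begin{gather}
\label{D4}
\varrho(x+y,-y)=\varrho(x,y)=\varrho(x,-2x-y),\\
\label{rho3}
(2x+y)\varrho(x,y)=(x+y)\varrho(x,x+y)+x\varrho(x+y,x).
\end{gather}
Condition \eqref{D4} is invariance under the two generators of the dihedral group
$D_4$ of \cite{BDFHL}. For $g\in\Q[[x]]$ and $\varrho\in\mathcal V$, put
\begin{align}
\label{f1}
f_1(x)&=g(x^2)\,e^{x/2},\\
\label{f2}
f_2(x,y)&=\frac{e^x}{y}\cdot\frac{e^{y-x}-1}{y-x}\cdot\varrho(y-x,x)
-\frac1y\cdot\frac{e^x-1}{x}\cdot\varrho(x,y-x).
\end{align}

\begin{theo}[{\cite[Theorem 2]{BDFHL}}]\label{main}
The equivariant valuations $Z\colon\LP\to\Q[[x,y]]$ correspond bijectively to the
triples $(c,g,\varrho)\in\Q\times\Q[[x]]\times\mathcal V$ by means of
\begin{equation}\label{values}
\begin{gathered}
Z(\{o\})=c,\qquad Z([o,e_1])=f_1(x),\\
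Z(T)=f_2(x,y)+\tfrac12 f_1(x)+\tfrac12 f_1(y)+\tfrac12e^xf_1(y-x).
\end{gathered}
\end{equation}
Moreover, $Z=Z_1+Z_2$ for the equivariant valuations $Z_1$ and $Z_2$ belonging to
$(c,g,0)$ and $(0,0,\varrho)$, and $Z_2$ is simple with $Z_2(T)=f_2$.
\end{theo}

The proof in \cite{BDFHL} takes from \cite{BDFHHL} a description of equivariant
valuations by functional equations for their values at $\{o\}$, $[o,e_1]$ and $T$.
That description rests on the inclusion-exclusion principle \cite{McM} and on
flips between unimodular triangulations. The equations for the triangle are then
converted, through several intermediate systems, into \eqref{D4} and \eqref{rho3}.

We need none of these steps, and we quote no result on valuations. For a simple
valuation we start from the value at the unit square instead of the triangle. The
symmetries of the square give \eqref{D4}, a trapezoid gives \eqref{f2}, and a
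diagonal of the square gives \eqref{rho3}. For the converse we write the valuation
down. On a polygon it is
\begin{equation}\label{formula}
Z(P)=c\,L(P)+\sum_{[p,q]}\psi(u)\,(e^q-e^p),
\end{equation}
where $[p,q]$ runs over the edges of $P$, oriented counterclockwise, and $u$ is
the primitive vector in the direction of $q-p$. Such an expression is a valuation
for every weight $\psi$, so there is no independence of a triangulation to check.
The odd part of $\psi$ comes from $c$ and $g$, and the even part from $\varrho$.

Several ingredients have precedents. Formula \eqref{formula} is in the spirit of
Brion's identity \cite{Bri}, which is used in \cite{FLR} to construct simple
equivariant valuations. Boundary sums, and the two dissections of a prism that we
apply to the trapezoid, are standard in the theory of scissors congruence; see
Khovanskii, Kiritchenko, Timorin \cite{KKT}. The transform $f^\sharp$ of
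\cite{BDFHL} is, in effect, a normalized value at a unimodular parallelogram. The
origins of the three lemmas in Section~\ref{prelim} are indicated there.

Following \cite{FLR,BDFHL}, an equivariant valuation $Z$ is
\emph{$\delta$-dilative} if
\[
Z(mP)(x,y)=m^{-\delta}Z(P)(mx,my)
\]
for all polygons $P$ and all integers $m\geq1$. Formula \eqref{formula} also gives
the second result of \cite{BDFHL}, without appeal to \cite{FLR}.

\begin{theo}\label{dilative}
Let $\delta\geq-2$ be an integer, and let $Z$ belong to $(c,g,\varrho)$. Then $Z$
is $\delta$-dilative precisely in the following cases.
\begin{description}
\item[(i)] $\delta\ne0$ is even, $c=0$, $g=0$, and $\varrho$ is homogeneous of
degree $\delta+2$.
\item[(ii)] $\delta$ is odd, $c=0$, $\varrho=0$, and
$g(x^2)=\alpha x^\delta\sinh\frac x2$ for some $\alpha\in\Q$.
\item[(iii)] $\delta=0$, $g(x^2)=c\cosh\frac x2$, and
\[
\varrho(x,y)=c\left(\frac{x^2+(x+y)^2}{12}
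-\frac{x(x+y)}4\coth\frac x2\,\coth\frac{x+y}2\right).
\]
\end{description}
\end{theo}

Cases (i) and (ii) agree with \cite[Theorem 4]{BDFHL}. Case (iii) is stated there
with $\varrho=0$, which needs correcting; see Remark~\ref{correction}. All our
arguments work over any field of characteristic zero.

Section~\ref{prelim} contains three elementary lemmas. Theorem~\ref{main} is
proved in Section~\ref{param}, and Theorem~\ref{dilative} in Section~\ref{secdil}.

\section{Preliminaries}\label{prelim}

Let $K$ be the field of fractions of $\Q[[x,y]]$, on which $\G$ also acts by
\eqref{action}. Let $U$ be the set of primitive vectors of $\Z^2$. Call a member
of $\LP$ \emph{elementary} if it is an image of $\{o\}$, $[o,e_1]$ or $T$ under
$\G$. The first lemma is a planar form of the reduction used by Betke, Kneser
\cite{BK}.

\begin{lemma}\label{generation}
A valuation $Z$ on $\LP$ that vanishes on all elementary sets is zero.
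\end{lemma}
\begin{proof}
Cutting segments at their lattice points shows that $Z$ is simple. Cutting
polygons along diagonals, we are left with triangles $\Delta=p+[o,a,b]$, and we
use induction on the area. If $\Delta$ is not elementary, then there is a non-zero
lattice vector $w=\lambda a+\mu b$ with $0\le\lambda,\mu<1$. If $\lambda\mu=0$ or
$\lambda+\mu=1$, then $p+w$ lies inside an edge, and $\Delta$ splits into two
smaller lattice triangles. Otherwise we may assume that $\lambda+\mu>1$, replacing
$w$ by $a+b-w$ if necessary. The two diagonals of the convex quadrilateral
$p+[o,a,w,b]$ give
\[
Z(\Delta)+Z(p+[a,b,w])=Z(p+[o,a,w])+Z(p+[o,b,w]).
\]
The areas of the last three triangles are $\lambda+\mu-1$, $\mu$ and $\lambda$
times that of $\Delta$. These factors are less than $1$, so $Z(\Delta)=0$.
\end{proof}

\begin{coro}\label{check}
Let $Z\colon\LP\to K$ be a valuation. Suppose that for $P=\{o\},[o,e_1],T$ we have
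$Z(P)\in\Q[[x,y]]$ and $Z(\Xi P)=\Xi\cdot Z(P)$ for all $\Xi\in\G$. Then $Z$ takes
values in $\Q[[x,y]]$ and is equivariant. No other equivariant valuation has the
same three values.
\end{coro}
\begin{proof}
Apply Lemma~\ref{generation} to $Z$ modulo $\Q[[x,y]]$, to
$P\mapsto Z(\Xi P)-\Xi\cdot Z(P)$, and to the difference of two equivariant
valuations with the same three values.
\end{proof}

For $P\in\LP$ and $u\in U$, let $[p_u,q_u]$ be the face of $P$ on which
$\det(\cdot,u)$ is maximal, labelled so that $q_u-p_u$ is a non-negative multiple
of $u$. For any function $\psi\colon U\to K$, define
\[
E_\psi(P)=\sum_{u\in U}\psi(u)\,(e^{q_u}-e^{p_u}).
\]
Only finitely many terms are non-zero. For a polygon, this is the sum over the
edges in \eqref{formula}. A segment contributes once in each direction, and a
point gives $0$. The next proof is the usual one for the valuation property of
support functions.

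\begin{lemma}\label{edges}
$E_\psi$ is a valuation for every $\psi$.
\end{lemma}
\begin{proof}
Order the points $z\in\R^2$ lexicographically by
$(\det(z,u),\pm\langle z,u\rangle)$. Then $\max P$ is $q_u$ or $p_u$, depending on
the sign, so it suffices to show that $P\mapsto e^{\max P}$ is a valuation. Let
$P\cup Q$ be convex, with $a=\max P\le b=\max Q$. Clearly $\max(P\cup Q)=b$. If
$a\neq b$, then the points of $[a,b]\subset P\cup Q$ other than $a$ exceed $a$,
and hence lie in the closed set $Q$. Thus $a\in Q$ in any case, and
$\max(P\cap Q)=a$.
\end{proof}

It is convenient to replace $\varrho\in\Q[[x,y]]$ by
\[
R(x,y)=\frac{\varrho(x,y-x)}{xy}\in\frac1{xy}\,\Q[[x,y]],
\]
so that $\varrho(x,y)=x(x+y)R(x,x+y)$. After substituting $y-x$ for $y$ and
cancelling common factors, \eqref{D4} and \eqref{rho3} become
\begin{gather}
\label{R1} R(y,x)=R(x,y)=-R(x,-y),\\
\label{R2} R(x,y)=R(x,x+y)+R(y,x+y),
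\end{gather}
respectively. Formula \eqref{f2} reads
\begin{equation}\label{f2R}
f_2(x,y)=(e^y-e^x)\,R(y-x,y)-(e^x-1)\,R(x,y).
\end{equation}

Equations \eqref{R1} and \eqref{R2} are familiar from the odd period polynomials
of modular forms (see Zagier \cite{Zag}). The last lemma is a version of Manin's
construction of modular symbols from such relations \cite{Man}; compare Fukuhara
\cite{Fuk} and Manin, Marcolli \cite[Theorem 1.8]{MM}.

\begin{lemma}\label{potential}
If $R$ satisfies \eqref{R1} and \eqref{R2}, then there is an even function
$\phi\colon U\to K$ such that, for every basis $u,v$ of $\Z^2$,
\begin{equation}\label{phi}
\phi(v)-\phi(u)=\det(u,v)\,R(u,v).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{R1}, condition \eqref{phi} for an even $\phi$ is unaffected if $u$ and
$v$ are interchanged or if one of them changes sign. We define $\phi$ on the pairs
$\pm w$ one at a time, in order of non-decreasing length. The conditions on the
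new value are
\[
\phi(w)=\phi(u)+R(u,w)\quad\text{for all earlier $u$ with $\det(u,w)=1$.}
\]
If there is no such $u$, put $\phi(w)=0$. It remains to see that any two of these
conditions, for $u\neq u'$ say, agree. The vector $u'-u$ is an integer multiple of
$w$. It is shorter than $2|w|$, because $|u|,|u'|\le|w|$ and $u'\ne-u$. So we may
assume that $u'=u+w$. Then $\det(u,u')=1$, and the induction hypothesis together
with \eqref{R1} and \eqref{R2} gives
\[
\phi(u')-\phi(u)=R(u,u')=R(u,w)-R(u',w).\qedhere
\]
\end{proof}

\section{Parametrization of equivariant valuations}\label{param}

We deal first with points and segments.

\begin{prop}\label{low}
If $Z$ is an equivariant valuation, then $Z(\{o\})=c$ and $Z([o,e_1])=f_1(x)$ for
some $c\in\Q$ and $g\in\Q[[x]]$. Conversely, given $c$ and $g$, put
\[
h(x)=\frac{f_1(x)-c(1+e^x)}{e^x-1}
=\frac{g(x^2)-2c\cosh\frac x2}{2\sinh\frac x2}.
\]
Then $Z_1=cL+E_{h/2}$ is an equivariant valuation satisfying \eqref{values} with
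$f_2=0$.
\end{prop}
\begin{proof}
The shears $(o;x,y+kx)$, $k\in\Z$, fix $\{o\}$ and $[o,e_1]$. So if $F$ is a
homogeneous component of $Z(\{o\})$ or of $Z([o,e_1])$, then the polynomial
$F(1,t)$ is constant on $\Z$, and $F$ does not involve $y$. Since $Z(\{o\})$ is
also symmetric in $x$ and $y$, it is constant. The reflection $(x;-x,y)$ preserves
$[o,e_1]$, so $f=Z([o,e_1])$ satisfies $f(x)=e^xf(-x)$. This says that
$e^{-x/2}f(x)$ is even.

Conversely, $Z_1$ is a valuation by Lemma~\ref{edges}, and $Z_1(\{p\})=ce^p$. As
$h$ is odd, for $u=q-p\in U$ we have
\[
Z_1([p,q])=c(e^p+e^q)+h(u)(e^q-e^p)=e^pf_1(u).
\]
The only lattice points of an elementary triangle are its vertices, and each lies
on two edges. Hence the value of $Z_1$ at the triangle is half the sum of its
values at the edges:
\[
Z_1([p,p+u,p+v])=\tfrac12e^p\bigl(f_1(u)+f_1(v)+e^uf_1(v-u)\bigr).
\]
Now Corollary~\ref{check} applies.
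\end{proof}

We turn to simple valuations. Let $C=[0,1]^2$, and let $\Pi$ be the image of $C$
under $(x;y-x,y)$. The two dissections of the trapezoid $T+[o,e_2]$ in
Figure~\ref{fig} show that every simple valuation $Z$ satisfies
\begin{equation}\label{trapezoid}
Z(T)+Z(\Pi)=Z(C)+Z(T+e_2).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\draw (0,0)--(1,0)--(1,1)--(0,2)--cycle;
\draw (1,0)--(0,1);
\node at (0.3,0.3) {$T$};
\node at (0.5,1) {$\Pi$};
\begin{scope}[xshift=2.2cm]
\draw (0,0)--(1,0)--(1,1)--(0,2)--cycle;
\draw (0,1)--(1,1);
\node at (0.5,0.5) {$C$};
\node at (0.38,1.18) {\footnotesize $T+e_2$};
\end{scope}
\end{tikzpicture}
\caption{The trapezoid $[o,e_1,e_1+e_2,2e_2]$, cut in two ways.}\label{fig}
\end{figure}

\begin{prop}\label{necessary}
If $Z$ is a simple equivariant valuation, then
\[
R(x,y)=\frac{Z(C)}{(e^x-1)(e^y-1)}\in\frac1{xy}\,\Q[[x,y]]
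\]
satisfies \eqref{R1} and \eqref{R2}, and $Z(T)$ is given by \eqref{f2R}.
\end{prop}
\begin{proof}
The maps $(o;y,x)$ and $(y;x,-y)$ preserve $C$, which gives \eqref{R1}. By
\eqref{trapezoid} and equivariance,
\[
(e^y-1)Z(T)=Z(\Pi)-Z(C)
=(e^y-1)\bigl[(e^y-e^x)R(y-x,y)-(e^x-1)R(x,y)\bigr].
\]
Thus $Z(T)=f_2$ as in \eqref{f2R}. Finally, cutting $C$ along $[o,e_1+e_2]$ gives
\begin{align*}
Z(C)&=f_2(x,x+y)+f_2(y,x+y)\\
&=e^x(e^y-1)R(y,x+y)-(e^x-1)R(x,x+y)\\
&\quad+e^y(e^x-1)R(x,x+y)-(e^y-1)R(y,x+y)\\
&=(e^x-1)(e^y-1)\bigl[R(x,x+y)+R(y,x+y)\bigr],
\end{align*}
which is \eqref{R2}.
\end{proof}

\begin{prop}\label{sufficient}
Let $\varrho\in\mathcal V$, and let $\phi$ be as in Lemma~\ref{potential}. Then
$Z_2=E_\phi$ is a simple equivariant valuation with $Z_2(T)=f_2$. For $m\ge1$,
\begin{equation}\label{square}
Z_2(mC)=(e^{mx}-1)(e^{my}-1)\,R(x,y).
\end{equation}
\end{prop}
\begin{proof}
$Z_2$ is a valuation by Lemma~\ref{edges}, and it is simple because $\phi$ is
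even. Let $u,v$ be a basis of $\Z^2$ and $\varepsilon=\det(u,v)$. The cycle
$p,\,p+u,\,p+v$ is counterclockwise exactly when $\varepsilon=1$, and reversing an
edge only changes the sign of its term. Using \eqref{phi} and
$\det(v,v-u)=\varepsilon$, we get
\begin{align*}
Z_2([p,p+u&,p+v])\\
&=\varepsilon e^p\bigl[\phi(u)(e^u-1)+\phi(v-u)(e^v-e^u)+\phi(v)(1-e^v)\bigr]\\
&=\varepsilon e^p\bigl[(\phi(v-u)-\phi(v))(e^v-e^u)
  -(\phi(v)-\phi(u))(e^u-1)\bigr]\\
&=e^pf_2(u,v).
\end{align*}
As observed in \cite{BDFHL}, $f_2$ is a power series. Indeed, by \eqref{f2},
$yf_2$ is a power series whose value at $y=0$ is
$\frac{e^x-1}{x}(\varrho(-x,x)-\varrho(x,-x))$. This vanishes, since \eqref{R1}
implies $\varrho(-x,-y)=\varrho(x,y)$. So Corollary~\ref{check} applies. Finally,
the four edges of $mC$ contribute $(e^{mx}-1)(e^{my}-1)(\phi(y)-\phi(x))$ in
total, which gives \eqref{square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
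Given $(c,g,\varrho)$, Propositions~\ref{low} and~\ref{sufficient} provide an
equivariant valuation $Z_1+Z_2$ satisfying \eqref{values}. It is the only one, by
Corollary~\ref{check}. It determines $c$ and $g$, hence $Z_1$ and $Z_2$, and hence
$\varrho$ by \eqref{square}.

Conversely, let $Z$ be an equivariant valuation, and take $c$, $g$ and $Z_1$ from
Proposition~\ref{low}. Then $Z-Z_1$ vanishes on points and elementary segments, so
it is simple. By Proposition~\ref{necessary}, $(Z-Z_1)(T)=f_2$ for some
$\varrho\in\mathcal V$. Thus $Z$ satisfies \eqref{values}.
\end{proof}

In particular, \eqref{formula} holds with $\psi=\frac12h+\phi$.

\section{Dilative valuations}\label{secdil}

\begin{proof}[Proof of Theorem~\ref{dilative}]
For $m\ge1$, consider the valuation
\[
D(P)=Z(mP)(x,y)-m^{-\delta}Z(P)(mx,my).
\]
It satisfies $D(\Xi P)=e^{mp}D(P)(u,v)$ for $\Xi=(p;u,v)$. We claim that $D$
vanishes on all polygons if and only if it vanishes at $\{o\}$, $[o,e_1]$ and $C$.
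Each horizontal segment is the intersection of two rectangles with convex union,
and $\{o\}=[-e_1,o]\cap[o,e_1]$. This proves one implication. For the other, $D$
is simple and $D(\Pi)=0$, so \eqref{trapezoid} gives $D(T)=e^{my}D(T)$. Hence
$D(T)=0$, and $D=0$ by Lemma~\ref{generation}.

Put $a=e^{mx}$ and $b=e^{my}$, and let
\begin{gather*}
H(x)=h(x)+\frac c2\coth\frac x2=\frac{g(x^2)-c\cosh\frac x2}{2\sinh\frac x2},\\
S(x,y)=R(x,y)+\frac c4\coth\frac x2\,\coth\frac y2 .
\end{gather*}
Since $\sum_{k=0}^me^{kx}=\frac12(a+1)+\frac12(a-1)\coth\frac x2$, the formula
$Z=cL+E_{h/2}+E_\phi$ and \eqref{square} yield $Z(\{o\})=c$ and
\begin{align*}
Z(m[o,e_1])&=\tfrac c2(a+1)+(a-1)H(x),\\
Z(mC)&=\tfrac c4(a+1)(b+1)+\tfrac12(a-1)(b+1)H(x)\\
&\quad+\tfrac12(a+1)(b-1)H(y)+(a-1)(b-1)S(x,y).
\end{align*}
The values of $Z([o,e_1])$ and $Z(C)$ at $(mx,my)$ are the same expressions with
$H$ and $S$ evaluated at $mx$ and $my$. Comparing the three values in turn, we
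find that $Z$ is $\delta$-dilative if and only if $c$, $H$ and $S$ are all
homogeneous of degree $\delta$.

Note that $H$ is odd and that $S$ satisfies \eqref{R1}, so $S$ has only terms of
even degree. If $\delta\ne0$, then $c=0$ and $S=R$, and we obtain (i) and (ii).

If $\delta=0$, the conditions say that $H=0$ and that $xyS$ is a quadratic form.
By \eqref{R1}, the latter means that $S=\kappa\,(x/y+y/x)$ for some $\kappa\in\Q$.
For $R=S-\frac c4\coth\frac x2\coth\frac y2$, the addition formula for $\coth$
gives
\[
R(x,y)-R(x,x+y)-R(y,x+y)=-3\kappa+\frac c4 .
\]
So \eqref{R2} holds exactly when $\kappa=c/12$, and this is (iii).
\end{proof}

\begin{remark}\label{correction}
Take $c=1$, $g(x^2)=\cosh\frac x2$ and $\varrho=0$. Then
$h=-\frac12\coth\frac x2$, and by \eqref{formula} the constant term of $Z(P)$ for
a polygon $P$ is $|P\cap\Z^2|-\frac12|\partial P\cap\Z^2|$. This equals $\frac32$
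for $T$ and $3$ for $2T$, so $Z$ is not $0$-dilative. The space of $0$-dilative
valuations is nevertheless one-dimensional, in agreement with \cite{FLR}.
\end{remark}

\end{document}
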